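\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ul}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Gram}{\operatorname{Gram}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Configuration Spaces of One Linkage in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P10, 52C25; Secondary 14P05, 90C22}

\begin{abstract}
This paper studies how the positions of a linkage change with the dimension of the surrounding space. It characterizes the sequences of semiconfiguration spaces that a single linkage can have in $\R^3,\R^4,\R^5,\ldots$. The same construction shows that deciding whether a linkage fits in some Euclidean space is exactly as hard as semidefinite feasibility. Whole configuration spaces are also treated. For example, the moduli spaces of one linkage in dimensions $r,\ldots,2r-1$, where $r\ge3$, can be any increasing chain of compact real algebraic sets. Finally, the universality theorem in $\R^n$ holds with $O(m)$ symmetry if and only if $m\le1$ or $2m<n$.
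\end{abstract}

\maketitle

\section{Linkages and Dimension}

A list of rods, with their lengths and the joints where they meet, does not say in which space the rods are to be assembled. Each added dimension may allow new positions. How freely can the positions in the various dimensions be prescribed?

In any one dimension, linkages are known to be universal. Kapovich and Millson \cite{KM} proved this for the plane, and King \cite{K} for $\R^n$. A finite set of vertices can trace any compact semialgebraic set, and a configuration space can be a finite union of copies of any compact algebraic set. Later work has treated efficient constructions \cite{Ab}, other geometries \cite{Ko}, and linkages without crossings \cite{A+,Mi}. In all of these the dimension is chosen before the linkage.

In this paper we choose the linkage first, and we determine exactly what it can do in all the dimensions $n\ge3$ together. We also take up a problem left open in \cite{K}, that of configuration spaces with symmetry. The two problems are related, since the realizations fixed by $O(m)$ are the realizations in a space of lower dimension.

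Let us now make the definitions. A \emph{linkage} $\ul$ is a finite connected graph with a positive length on each edge. A \emph{realization} in $\R^n$ is a map $\varphi$ from the vertices to $\R^n$ which gives each edge its length. There are no cables, and no vertex is fixed unless we say so. When some vertices are fixed at given points, the set of realizations is the \emph{configuration space}.

Write $\Gram(x_1,\ldots,x_k)$ for the matrix of inner products $x_i\cdot x_j$, and $G\succeq0$ to say that $G$ is positive semidefinite. For a list $W=(w_0,\ldots,w_k)$ of distinct vertices let
$$\cS_n(\ul,W)=\{\,\Gram(\varphi(w_1)-\varphi(w_0),\ldots,\varphi(w_k)-\varphi(w_0))\,\},$$
where $\varphi$ runs over the realizations in $\R^n$. This is the semiconfiguration space of \cite{K} modulo Euclidean motions, and each determines the other. When $W$ lists all the vertices we get the \emph{moduli space} $\cM_n(\ul)$ of realizations up to congruence.

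A \emph{spectrahedron} is a set $\{y\mid A(y)\succeq0\}$, where $A$ is an affine map to symmetric matrices. A \emph{spectrahedral shadow} is an affine image of a spectrahedron. Following \cite{K}, a set is \emph{quasialgebraic} if it is given by finitely many polynomial equations and weak inequalities. A rational function is \emph{regular} on a set if its denominator has no zero there. An \emph{isomorphism} is a bijection which is regular in both directions.

\begin{thm}\label{thm:all}
Let $X_3,X_4,X_5,\ldots$ be sets of symmetric $k\times k$ matrices. There are a linkage $\ul$ and a list $W$ with $\cS_n(\ul,W)=X_n$ for all $n\ge3$ if and only if the following hold.
\begin{enumerate}
\item Each $X_n$ is a compact semialgebraic set of positive semidefinite matrices of rank at most $n$.
\item $X_n\subset X_{n+1}$, and $tX_a+(1-t)X_b\subset X_{a+b}$ for $0\le t\le1$.
\item For large $n$, the set $X_n$ is a spectrahedral shadow independent of $n$.
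\end{enumerate}
\end{thm}

Prescribing a single term recovers King's theorem for linkages with no fixed vertex \cite[Theorem 1.5]{K}, for $n\ge3$. At the other extreme, the sets traced in all large dimensions are exactly the compact spectrahedral shadows in the positive semidefinite cone. By Scheiderer \cite{Sc}, this is more restrictive than being compact, convex and semialgebraic. We will see in Section \ref{sec:plane} that the theorem becomes false if the sequence starts at $n=2$.

Deciding whether a linkage has a realization in some $\R^n$ is the Euclidean distance matrix completion problem. It is a special case of \emph{semidefinite feasibility}, the problem of deciding whether a spectrahedron with rational data is nonempty. See \cite{L} for the question of its complexity. It turns out to be as hard as the general case.

\begin{thm}\label{thm:sdp}
Deciding whether a linkage with rational lengths has a realization in some $\R^n$ is equivalent to semidefinite feasibility under polynomial time many-one reductions.
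\end{thm}

Next we keep track of every vertex. Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$, and let $O(m)$ act on the last $m$ coordinates.

\begin{thm}\label{thm:window}
Let $r\ge3$, let $Y$ be a compact real algebraic set, and let $P$ be a polynomial map from $Y$ to symmetric $k\times k$ matrices. There is a linkage $\ul$, with no realization in dimensions below $r$, such that the following hold for every $n=r+m$ with $0\le m<r$.
\begin{enumerate}
\item $\cM_n(\ul)$ is isomorphic to $\{y\in Y\mid P(y)\succeq0,\ \rank P(y)\le m\}$, compatibly with the inclusions as $n$ grows.
\item When a certain $r+1$ vertices are fixed at $0,e_1,\ldots,e_r$, the configuration space in $\R^n$ is $O(m)$-equivariantly isomorphic to
$$Y_m=\{\,(y,\xi)\in Y\times(\R^m)^k\mid \Gram(\xi)=P(y)\,\}.$$
\end{enumerate}
\end{thm}

No finite cover appears here; compare \cite[Chapter 1, Question 3]{Ko}.

\begin{cor}\label{cor:moduli}
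\begin{enumerate}
\item Let $r\ge3$ and let $Z_r\subset\cdots\subset Z_{2r-1}$ be compact real algebraic sets. There is one linkage with $\cM_n(\ul)$ isomorphic to $Z_n$ for all $r\le n<2r$.
\item Up to isomorphism, the spaces $\cM_n(\ul)$, as $n$ and $\ul$ vary, are exactly the compact quasialgebraic sets.
\item If $d\ge1$ and $n\ge2d+3$, every compact polyhedron of dimension $d$ is homeomorphic to some $\cM_n(\ul)$.
\end{enumerate}
\end{cor}

\begin{rem}
The range in part 1 cannot be extended to $n=2r$. By condition 2 of Theorem \ref{thm:all}, a nonempty $\cM_r(\ul)$ contracts along straight lines inside $\cM_{2r}(\ul)$.
\end{rem}

Finally, say that \emph{universality holds for $O(m)$ in $\R^n$} if the following is true. For every compact $O(m)$-invariant algebraic set $Z\subset(\R^n)^k$ there is a linkage, with all its fixed vertices in $\R^{n-m}\times0$, such that recording the positions of $k$ of its vertices makes the configuration space an analytically trivial finite cover of $Z$. King \cite[Theorem 1.6]{K} proved this for $m\le1$. For $m=2$ he obtained it under an added hypothesis on $Z$, and he left the general case open.

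\begin{thm}\label{thm:sym}
Let $n\ge2$ and $0\le m\le n$. Universality holds for $O(m)$ in $\R^n$ if and only if $m\le1$ or $2m<n$.
\end{thm}

The proofs do not use functional linkages. Instead we place vertices at the elements of a vector space, so that realizations become linear maps. Products are then forced by the bound on the rank of such a map.

\section{Simulating Linear Relations}

\begin{lem}\label{lem:linear}
Let $V$ be a real vector space spanned by $f_1,\ldots,f_s$, let $c_1,\ldots,c_s>0$, and let $p_1,\ldots,p_k\in V$. There are a linkage, a map $\iota$ from its vertices onto a spanning subset of $V$, and distinct vertices $w_0,\ldots,w_k$ with $\iota(w_0)=0$ and $\iota(w_j)=p_j$, with the following property. For every $n$, the map $\rho\mapsto\rho\circ\iota$ is a bijection from
$$\{\,\rho\colon V\to\R^n\text{ linear}\mid\ |\rho(f_i)|=c_i\text{ for all }i\,\}$$
to the realizations with $w_0$ at the origin. For rational data the lengths are rational, and the linkage can be found in polynomial time.
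\end{lem}

\begin{proof}
Start with $w_0$, placed at the origin, and vertices $x_i$ joined to it by edges of length $c_i$. We add vertices whose positions are forced to be given linear combinations of the $x_i$, without restricting the $x_i$.

For $a\ne0,1$, a vertex joined to $w_0$ and $x_i$ by edges of lengths $|a|c_i$ and $|1-a|c_i$ must lie at $ax_i$.

Given edges $AB$ and $AC$, we get a vertex at $B+C-A$ from the rigidified parallelogram of \cite{KM} and \cite[Section 4.3]{K}. Add $D$ with $|BD|=|AC|$ and $|CD|=|AB|$. Add the midpoints of $AB$ and $CD$ by degenerate triangles, and join them by an edge of length $|AC|$. With $y=C-A$ and $z=D+A-B-C$ we then have $|y|=|y+z/2|=|y+z|$, so $z=0$. This works in every dimension.

Now let $t_1,\ldots,t_h$ be nonzero multiples of the $x_i$. We construct the sums $P_{ij}=t_i+\cdots+t_j$ by induction on $j-i$, starting from $P_{i+1,i}=w_0$ and $P_{ii}=t_i$. The vertex $P_{ij}$ completes the parallelogram on the two edges from $P_{i+1,j-1}$ to $P_{i,j-1}$ and $P_{i+1,j}$. So $O(h^2)$ parallelograms produce any linear combination. Appending the terms $2x_1$ and $-2x_1$ ensures that it is carried by a new vertex.

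Do this for each $p_j$, and for each member of a basis of the linear relations among the $f_i$. Join the vertex carrying a relation to new vertices at $\pm2x_1$ by edges of length $2c_1$. This forces it to the origin. Let $\iota$ send each vertex to the corresponding combination of the $f_i$.
\end{proof}

\section{Simulating Equations between Inner Products}

The next result rests on the classical fact that the diagonals of an equilateral quadrilateral are perpendicular. In dimension three or more, any two short perpendicular vectors occur as such diagonals.

\begin{prop}\label{prop:gram}
Let $V$ be a finite dimensional real vector space and let $p_1,\ldots,p_k\in V$. Let $\cK$ be the set of positive semidefinite forms on $V$ satisfying some affine equations, and suppose $\cK$ is compact. There are $\ul$ and $W$ such that for all $n\ge3$,
$$\cS_n(\ul,W)=\{\,(H(p_i,p_j))_{i,j}\mid H\in\cK,\ \rank H\le n\,\}.$$
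Given rational data and a rational bound for the trace on $\cK$, the linkage has rational lengths and can be found in polynomial time.
\end{prop}

\begin{proof}
Regard the members $x_1,\ldots,x_s$ of a basis of $V$ as unknown vectors in $\R^n$. We will add more unknowns and prescribe the lengths of certain linear combinations. Let $R$ be a large number, and add an unknown $o$ with $|o|=1$. Below, $p$ and $q$ are linear combinations of earlier unknowns.

(a) To force $p\cdot q=0$, add an unknown $y$ and require $|y\pm p\pm q|=R$ for all four choices of sign. The alternating sum of the four squared lengths is $8\,p\cdot q$, so this vanishes. Conversely, suppose $p\cdot q=0$ and $|p|^2+|q|^2\le R^2$. Since $n\ge3$, we can take $y$ perpendicular to both, with $|y|^2=R^2-|p|^2-|q|^2$.

(b) To force $|p|=|q|$, apply (a) to $p+q$ and $p-q$.

(c) To get a combination $z$ with $|z|^2=|p|^2+|q|^2$, add unknowns $p'$ and $q'$. Force $|p'|=|p|$, $|q'|=|q|$ and $p'\cdot q'=0$, and let $z=p'+q'$.

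(d) An affine equation on $\Gram(x)$ has the form $\sum a_{ij}\,x_i\cdot x_j=b\,o\cdot o$. Since
$$a\,x\cdot x'=|(ax+x')/2|^2-|(ax-x')/2|^2,$$
it can be written as an equality between two sums of squared lengths. Impose it using (c) repeatedly and then (b).

Do this for all the equations of $\cK$. Finally, for each unknown $z$ of the form $x_i$, $p'$ or $q'$, add an unknown $z'$ with $|z'|=|z+z'|=R$. The combinations of prescribed length now span the free vector space on all the unknowns, so Lemma \ref{lem:linear} applies.

Every solution in $\R^n$ has $\Gram(x)\in\cK$, of rank at most $n$. Conversely, let $x$ be a list of vectors in $\R^n$ with $\Gram(x)\in\cK$. The lengths of the vectors $p,q,p',q'$ above are bounded in terms of the equations and the trace, independently of $R$. So for large $R$ all the added unknowns can be chosen in $\R^n$. For rational data a suitable $R$ has polynomially many digits.
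\end{proof}

We need two standard facts, whose proofs we include.

\begin{lem}\label{lem:lift}
A compact spectrahedral shadow is an affine image of a compact spectrahedron.
\end{lem}

\begin{proof}
Let $X=\pi\{y\mid A(y)\succeq0\}$ be compact and nonempty. We use induction on the number of variables plus the size of $A$. Restrict $y$ to the affine hull of the spectrahedron and discard the common kernel of the matrices $A(y)$. Then some $A(y_0)$ is positive definite.

Suppose the spectrahedron contains a ray from $y_0$, in direction $d$. Then $\pi$ is constant in this direction, and $B=A(y_0+d)-A(y_0)\succeq0$. If $B=0$ we can drop a variable. Otherwise replace $A$ by its restriction, as a form, to $\ker B$. If $y$ satisfies the new inequality and $0<\eps<1$, then $A((1-\eps)y+\eps y_0)$ is positive definite on $\ker B$. It becomes positive definite when a large multiple of $B$ is added. Letting $\eps\to0$ gives $\pi(y)\in X$, so the image is unchanged.
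\end{proof}

The second is a form of the flat extension theorem of Curto and Fialkow \cite{CF}.

\begin{lem}\label{lem:flat}
Let $Z$ be the zero set of a real polynomial $F$ of degree at most $\delta$, where $\delta\ge2$. Let $\cA_j$ be the space of functions on $Z$ given by polynomials of degree at most $j$, and let $D\ge N+\delta+2$. Suppose $\lambda$ is a linear functional on $\cA_{2D}$, and the form $\lambda(ab)$ on $\cA_D$ is positive semidefinite of rank $s\le N$. Then on $\cA_2$, the functional $\lambda$ is a nonnegative combination of at most $s$ evaluations at points of $Z$.
\end{lem}

\begin{proof}
Let $E$ be the quotient of $\cA_D$ by the null space of the form, and let $E_j$ be the image of $\cA_j$. Since $\dim E\le N$, we have $E_j=E_{j+1}$ for some $j\le N$.

If $a\in\cA_{D-2}$ is null and $z_i$ is a coordinate, then $z_ia$ is null, because $\lambda((z_ia)^2)=\lambda(a\cdot z_i^2a)=0$. So multiplication by $z_i$ induces a symmetric operator $T_i$ on $E_j$. Moreover $[z_ia]=T_i[a]$ whenever $a\in\cA_{D-2}$ and $[a]\in E_j$. It follows that the $T_i$ commute, and that $[ba]=b(T)[a]$ for $a\in\cA_j$ and $\deg b\le\delta$. In particular $F(T)=0$, so the joint eigenvalues lie in $Z$. Now write $\lambda(b)=\langle b(T)[1],[1]\rangle$ for $b\in\cA_2$, and expand in an orthonormal basis of joint eigenvectors.
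\end{proof}

\section{Constructing Linkages which Multiply}

The unknowns added in Proposition \ref{prop:gram} have some freedom of movement, so that result says little about whole configuration spaces. The following lemma leaves no such freedom. It is in the spirit of the theorem of Russo and Dye \cite{RD} on linear maps which preserve unitaries.

\begin{lem}\label{lem:mult}
Let $r\ge3$ and $n<2r$. Suppose $E,C,S\colon\R^r\to\R^n$ are linear maps, and
$$|Ec+Ca+Sb|^2=|c|^2+|a|^2$$
whenever $a,b,c$ are mutually perpendicular and $|a|=|b|$. Then $E$ is an isometry, and $C=(\cos\omega)E$ and $S=(\sin\omega)E$ for some angle $\omega$.
\end{lem}

\begin{proof}
Taking $a=b=0$ shows that $E$ is an isometry. Changing the signs of $a,b,c$ separately shows that $Ec$, $Ca$ and $Sb$ are mutually perpendicular. Since $r\ge3$, the bilinear forms given by $E^TC$, $E^TS$ and $C^TS$ therefore vanish on all perpendicular pairs. So these three matrices are scalar.

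Also $|Ca|^2+|Sb|^2=1$ for orthonormal $a,b$. Any two unit vectors have a common unit normal, so $|Ca|$ and $|Sb|$ are constant on the unit sphere. Thus $C^TC$ and $S^TS$ are scalar, with sum $I$.

Hence the Gram matrix of the $3r$ columns of $E,C,S$ is $\beta\otimes I_r$ for a $3\times3$ matrix $\beta$. Its rank $r\cdot\rank\beta$ is at most $n<2r$, so $\beta$ has rank one. The lemma follows.
\end{proof}

Let $T^p$ be the torus, regarded as a product of $p$ unit circles, with angles $\theta_1,\ldots,\theta_p$. A trigonometric polynomial has \emph{degree at most $D$} if it is a real combination of the functions $\cos(\alpha\cdot\theta)$ and $\sin(\alpha\cdot\theta)$ with $\sum|\alpha_l|\le D$.

Let $Y\subset T^p$ be algebraic, and consider a module over the ring of regular functions on $Y$, with a symmetric bilinear form taking values in that ring. An element $f$ is a \emph{unit element} if $\langle f,f\rangle$ is the constant $1$. A \emph{frame} is an orthonormal list of $r$ elements. Let $V$ be a finite dimensional real subspace of the module. Call a linear map $\rho\colon V\to\R^n$ \emph{admissible} if it takes every unit element of $V$ to a unit vector. It then takes orthonormal lists in $V$ to orthonormal lists.

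\begin{lem}\label{lem:trig}
Let $r\ge3$, $n<2r$ and $D\ge1$, and let $\rho$ be admissible. Let $u_1,\ldots,u_r$ be a frame with $au_i\in V$ for all $i$ and all trigonometric polynomials $a$ of degree at most $D$. Then there is $\omega\in T^p$ such that
\begin{equation}\label{eq:eval}
\rho(au_i)=a(\omega)\rho(u_i)
\end{equation}
for all these $a$ and $i$. Two such frames with a common member give the same $\omega$.
\end{lem}

\begin{proof}
Let $v$ be a frame obtained by rotating $u$ in the plane of $u_i$ and $u_j$ through the angle $\alpha\cdot\theta$, where $\sum|\alpha_l|<D$. Let $a,b,c\in\R^r$ be mutually perpendicular, with $|a|=|b|$ and $|a|^2+|c|^2=1$. Then
$$\sum_h(c_h+a_h\cos\theta_l+b_h\sin\theta_l)\,v_h$$
is a unit element of $V$. By Lemma \ref{lem:mult} there is an angle $\omega_l$ such that
$$\rho(\cos\theta_l\,v_h)=\cos\omega_l\,\rho(v_h),\qquad \rho(\sin\theta_l\,v_h)=\sin\omega_l\,\rho(v_h)$$
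for all $h$. Any one $v_h$ determines $\omega_l$. Since $r\ge3$, the frames $v$ and $u$ have a common member, so $\omega_l$ does not depend on $v$.

Apply these formulas to the elements $\cos(\alpha\cdot\theta)u_i\pm\sin(\alpha\cdot\theta)u_j$, then add and subtract. We find that if \eqref{eq:eval} holds for $a=\cos(\alpha\cdot\theta)$ and $a=\sin(\alpha\cdot\theta)$, then it holds for their products with $\cos\theta_l$ and $\sin\theta_l$. Induction on the degree proves \eqref{eq:eval}. The last statement holds because one $u_i$ determines $\omega$.
\end{proof}

To use this we must put a given algebraic set into a torus without acquiring extra points.

\begin{lem}\label{lem:torus}
Every compact real algebraic set $Y$ is isomorphic to an algebraic subset of a torus. Any finite list of regular maps from $Y$ to the circle may be included among the coordinates.
\end{lem}

\begin{proof}
By Schm\"udgen's theorem \cite{Sm}, a polynomial which is positive on a compact algebraic set agrees there with a sum of squares of polynomials. Apply this to $R^2-|y|^2$ for large $R$, and adjoin those polynomials as new coordinates. So we may assume that $\sum y_j^2=R^2$ on $Y$.

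Identify the circle with $\R\cup\{\infty\}$ by stereographic projection. Map $Y$ to a torus by the functions $y_j$ and
$$u_{jl}=y_jy_l/(1+y_l^2).$$
Let $z$ be a point in the Zariski closure of the image. Any identity on $Y$ between functions which are regular at $z$ also holds at $z$. Let $J=\{j\mid y_j(z)=\infty\}$, and suppose that $J$ is nonempty.

For $j,l\in J$ draw an arrow from $l$ to $j$ if $u_{jl}(z)=\infty$. Around a directed cycle we would have the identity $\prod u_{jl}^{-1}=\prod(1+y_l^{-2})$, which reads $0=1$ at $z$. So there is no cycle, and for some $l\in J$ all the $u_{jl}(z)$ with $j\in J$ are finite. Each ratio $y_j/y_l$ now agrees with a function regular at $z$. This is $u_{jl}(1+y_l^{-2})$ if $j\in J$, and $y_jy_l^{-1}$ otherwise. But in the identity $\sum_j(y_j/y_l)^2=R^2y_l^{-2}$, the left side is at least $1$ at $z$ and the right side is $0$.

So $J$ is empty. The equations of $Y$ and the formulas for the $u_{jl}$ then hold at $z$, so $z$ is in the image. Thus the image is algebraic, and the $y_j$ give a regular inverse. For the last statement, pass to the graph of the given maps.
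\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem \ref{thm:all}]
First let $X_n=\cS_n(\ul,W)$. Condition 1 follows from connectedness and the Tarski--Seidenberg theorem. If $\varphi$ and $\psi$ are realizations in $\R^a$ and $\R^b$, then $(\sqrt t\,\varphi,\sqrt{1-t}\,\psi)$ is a realization in $\R^{a+b}$, which gives condition 2. The edge lengths are affine conditions on the Gram matrix of all the vertices. So once $n$ exceeds the number of vertices, $\cM_n(\ul)$ is a fixed spectrahedron. This gives condition 3.

For the converse, choose $N\ge3$ with $X_n=X_N$ for $n\ge N$. If $X_N$ is empty, use a linkage containing an impossible triangle. Otherwise use Lemma \ref{lem:lift} to write $X_N=\pi\{y\mid A(y)\succeq0\}$ with a compact spectrahedron.

For $3\le r\le N$ consider the triples $(T,y,Q)$, with $T$ an $r\times k$ matrix and $Q$ a square matrix, such that
\begin{equation}\label{eq:triple}
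T^TT\in X_r,\qquad \pi(y)=T^TT,\qquad A(y)=Q^TQ.
\end{equation}
They form a compact semialgebraic set, and every point of $X_r$ occurs as $T^TT$. Every compact semialgebraic set is a coordinate projection of a compact algebraic set; see \cite[Lemma 3.1]{K2} and the proof of \cite[Proposition 5.1]{K}. Let $Z_r$ be such an algebraic set for these triples. Adding one coordinate, we may assume that $Z_r$ lies on a sphere $|z|=R$.

Let $\cA^r_j$ be the functions on $Z_r$ of degree at most $j$. Take $D$ large enough for Lemma \ref{lem:flat} to apply to every $Z_r$. Let $V$ be the direct sum, over $3\le r\le N$, of $r$ copies of $\cA^r_D$. A list $\lambda$ of linear functionals $\lambda_r$ on $\cA^r_{2D}$ defines a form $H_\lambda$ on $V$. In this form the summands are perpendicular, and each copy of $\cA^r_D$ carries the form $\lambda_r(ab)$. These are the moment matrices of \cite{CF,La}, with the $r$-th one repeated $r$ times. If $s_r$ is the rank of the $r$-th, then
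\begin{equation}\label{eq:rank}
\rank H_\lambda=\sum_r r\,s_r.
\end{equation}

Let $\cK$ be the set of $H_\lambda\succeq0$ with $\sum\lambda_r(1)=1$. It is cut out of the positive semidefinite cone by affine equations. It is compact, because expanding $|z|^{2j}=R^{2j}$ gives $0\le\lambda_r(z^{2\alpha})\le R^{2j}$ for each monomial $z^\alpha$ of degree $j\le D$.

Let $p_j\in V$ have as its component in the $i$-th copy of $\cA^r_D$ the entry $T_{ij}$, regarded as a function on $Z_r$. Then
$$G_\lambda:=(H_\lambda(p_i,p_j))_{i,j}=\sum_r\lambda_r(T^TT).$$
By Proposition \ref{prop:gram} there are $\ul$ and $W$ such that, for all $n\ge3$, the set $\cS_n=\cS_n(\ul,W)$ consists of the $G_\lambda$ with $H_\lambda\in\cK$ and $\rank H_\lambda\le n$. We show that $\cS_n=X_n$.

Let $n\le N$. Evaluation at a point of $Z_n$ gives a form of rank $n$ in $\cK$, so $X_n\subset\cS_n$. If $\rank H_\lambda\le n$, then Lemma \ref{lem:flat} writes $G_\lambda$ as a convex combination which uses at most $s_r$ points of $X_r$ for each $r$. By \eqref{eq:rank} and condition 2, $G_\lambda\in X_n$.

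Now let $n>N$ and $H_\lambda\in\cK$. Put $\bar y=\sum\lambda_r(y)$. By \eqref{eq:triple} we have $\pi(\bar y)=G_\lambda$ and $A(\bar y)=\sum\lambda_r(Q^TQ)\succeq0$. Thus $X_N=\cS_N\subset\cS_n\subset X_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sdp}]
Gram matrices reduce the linkage problem to semidefinite feasibility. Conversely, consider an inequality $A_0+\sum x_iA_i\succeq0$ with rational data. By \cite{PK}, if it has a solution then it has one with all $|x_i|\le2^{2^h}$, where $h$ is a fixed polynomial in the size of the input. So it is solvable if and only if the system
$$tA_0+\sum x_iA_i\succeq0,\quad |x_i|\le1,\quad y_0=\tfrac12,\quad y_{j-1}^2\le y_j\le1\ \ (1\le j\le h),\quad y_h\le t\le1$$
is solvable. This system is one block diagonal inequality $A'(t,x,y)\succeq0$, and all its variables lie in $[-1,1]$. The positive semidefinite values of $A'$ form a set $\cK$ as in Proposition \ref{prop:gram}, with a trace bound of polynomially many digits. The resulting linkage has a realization in some $\R^n$ if and only if $\cK$ is nonempty.
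\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
We may assume that $Y$ is nonempty. Take the free module over the regular functions on $Y$ with basis $\eps_1,\ldots,\eps_r,\chi_1,\ldots,\chi_k$. Give it the form in which the $\eps_i$ are orthonormal and perpendicular to the $\chi_j$, and $\langle\chi_i,\chi_j\rangle=P_{ij}$.

We first turn the $\chi_j$ into unit elements. For real $q$ let
$$\Delta(q)=(1+q^2)^2+q,\qquad \gamma(q)=\frac{(1+q^2)^2-q}{\Delta(q)},\qquad c(q)=\frac{2(1+q^2)}{\Delta(q)}.$$
Then $\Delta>0$, $c>0$ and $\gamma^2+qc^2=1$. Let the index $J$ run over the single indices $j$ and the pairs $ij$ with $i<j$, and put $\chi_{ij}=\chi_i+\chi_j$. Let $q_J=\langle\chi_J,\chi_J\rangle$, $\gamma_J=\gamma(q_J)$ and $c_J=c(q_J)$. Then
$$f_J=\gamma_J\eps_1+c_J\chi_J$$
is a unit element, and $(f_J,\eps_2,\ldots,\eps_r)$ is a frame. We have the relations
\begin{equation}\label{eq:rel}
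c_ic_j(f_{ij}-\gamma_{ij}\eps_1)=c_{ij}c_j(f_i-\gamma_i\eps_1)+c_{ij}c_i(f_j-\gamma_j\eps_1).
\end{equation}

The functions $\gamma$ and $c$ are finite at infinity. By partial fractions they are polynomials in the functions $(q-\bar z)/(q-z)$, where $z$ runs over the roots of $\Delta$. These have modulus one for real $q$. So by Lemma \ref{lem:torus} we may assume that $Y\subset T^p$ is the zero set of a trigonometric polynomial $F$, and that every $\gamma_J$ and $c_J$ is given by a trigonometric polynomial. Choose $D\ge1$ at least as large as the degrees of these, of $F$, and of all the coefficients in \eqref{eq:rel}.

Let $V$ be spanned by the elements $a\eps_i$ and $af_J$, where $a$ is a trigonometric polynomial of degree at most $D$. It is spanned by unit elements, namely those of the form $\cos(\alpha\cdot\theta)u\pm\sin(\alpha\cdot\theta)u'$ with $u,u'$ distinct members of one of our frames. Admissibility of $\rho$ is a family of affine equations on the form $\rho(f)\cdot\rho(g)$, so finitely many of these equations suffice. Lemma \ref{lem:linear} thus gives a linkage whose realizations with $w_0$ at the origin are the admissible maps, in every dimension. We may assume it has vertices $w_i$ with $\iota(w_i)=\eps_i$ for $1\le i\le r$.

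The vectors $\rho(\eps_i)$ are orthonormal. So there is no realization for $n<r$, and for $n\ge r$ each realization is congruent to one with $\rho(\eps_i)=e_i$. Let $n=r+m<2r$. A point $(y,\xi)\in Y_m$ gives such an admissible map,
$$\rho_{y,\xi}\Big(\sum a_i\eps_i+\sum b_j\chi_j\Big)=\sum a_i(y)e_i+\sum b_j(y)\xi_j,$$
where the $\xi_j$ lie in the last $m$ coordinates. We claim there are no others.

Let $\rho$ be admissible with $\rho(\eps_i)=e_i$. All our frames contain $\eps_2$. So Lemma \ref{lem:trig} gives one point $\omega\in T^p$ with
$$\rho(a\eps_i)=a(\omega)e_i,\qquad \rho(af_J)=a(\omega)\rho(f_J)$$
for all $a$ of degree at most $D$. Since $F\eps_1=0$ in $V$, we get $F(\omega)=0$, that is, $\omega\in Y$.

Put $\eta_J=\rho(f_J)-\gamma_J(\omega)e_1$. It is perpendicular to $e_2,\ldots,e_r$, because $\rho(f_J)$ is. The unit element $\gamma_J\eps_2+c_J\chi_J$ lies in $V$ and is perpendicular to $\eps_1$. Its image is $\gamma_J(\omega)e_2+\eta_J$, so $\eta_J$ is perpendicular to $e_1$ as well. Thus $\eta_J\in\R^m$, and $|\eta_J|^2=1-\gamma_J(\omega)^2$. The vector $\xi_J=\eta_J/c_J(\omega)$ therefore has $|\xi_J|^2=q_J(\omega)$. Applying $\rho$ to \eqref{eq:rel} gives $\xi_{ij}=\xi_i+\xi_j$. Hence $\Gram(\xi_1,\ldots,\xi_k)=P(\omega)$ and $\rho=\rho_{\omega,\xi}$, which proves the claim.

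The map $(y,\xi)\mapsto\rho_{y,\xi}$ is regular and equivariant. Its inverse is regular too. Indeed, the coordinates of $y$ in the torus are the inner products of $\rho(\eps_1)$ with $\rho(\cos\theta_l\,\eps_1)$ and $\rho(\sin\theta_l\,\eps_1)$, and then $\xi_j=\eta_j/c_j(y)$. This proves part 2.

For part 1, note that $\rho_{y,\xi}(f)\cdot\rho_{y,\xi}(g)=\langle f,g\rangle(y)$. So the Gram matrix of the realization is a regular function of $y$ alone, independent of $n$, and we have just recovered $y$ from it. A point $y$ occurs exactly when $P(y)$ is a Gram matrix of vectors in $\R^m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
For part 1 take $Y=Z_{2r-1}$. Let $P$ be diagonal, with entries $g_r,\ldots,g_{2r-2}$, where $g_j$ is a nonnegative polynomial with zero set $Z_j$. Then $\rank P(y)\le n-r$ if and only if $y\in Z_n$.

For part 2, the set $\cM_n(\ul)$ is compact and is given by affine equations and conditions on minors, so it is quasialgebraic. Conversely, inverse stereographic projection carries a compact quasialgebraic set isomorphically to a subset of a sphere. That subset is quasialgebraic: clear denominators by even powers, and add a linear inequality to exclude the pole. Let $Y$ be the subset of the sphere given by the equations. Let $P$ be the diagonal matrix of the $k$ inequalities, and take $m=k$ and $r=k+3$.

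For part 3, triangulate the polyhedron, with one coordinate $t_v$ for each vertex. Let $Y$ be the subset of the unit sphere on which $\prod_{v\in\sigma}t_v=0$ for every set $\sigma$ of vertices not spanning a simplex. Let $P$ be diagonal with entries $t_v$. The set where $P\succeq0$ is the radial projection of the polyhedron, and there $\rank P\le d+1$. Take $m=d+1$ and $r=n-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
The case $m\le1$ is \cite[Theorem 1.6]{K}. So let $m\ge2$ and $r=n-m$.

Suppose $2m<n$, so that $r\ge3$ and $m<r$. Write a point of $(\R^n)^k$ as $(a,\xi)$, where $a$ is an $r\times k$ matrix and $\xi\in(\R^m)^k$. Average a nonnegative polynomial with zero set $Z$ over $O(m)$. By the first fundamental theorem of invariant theory, the result has the form $F(a,\Gram(\xi))$. For large $R$ let
$$Y=\{\,(a,G,s)\mid F(a,G)=0,\ |a|^2+|G|^2+s^2=R^2\,\},$$
where $G$ is a symmetric $k\times k$ matrix, and let $P=G$. Then $Y$ is compact, and $Y_m$ is an analytically trivial double cover of $Z$.

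Let $b$ be one of the regular functions $a_{ij}$ or $1/c(G_{jj})$ on $Y$, with $c$ as in the proof of Theorem \ref{thm:window}. Adjoin a coordinate $t$ with $b^2+t^2=R_b^2$, where $R_b>\max|b|$. This replaces $Y$ by an analytically trivial double cover, on which $(b,t)/R_b$ is a regular map to the circle. Do this for every such $b$. Then run the proof of Theorem \ref{thm:window}, including these maps among the coordinates of the torus. For large $D$ the elements
$$\sum_ia_{ij}\eps_i+\chi_j=\sum_ia_{ij}\eps_i+c_j^{-1}(f_j-\gamma_j\eps_1)$$
lie in $V$, so Lemma \ref{lem:linear} provides vertices for them. With $w_0,\ldots,w_r$ fixed at $0,e_1,\ldots,e_r$, the configuration space is isomorphic to the new $Y_m$. The positions of these $k$ vertices give its projection to $Z$, which is an analytically trivial finite cover.

Now suppose $2m\ge n$, so that $r\le m$. Suppose a configuration space is a finite cover of $Z$ as required, and let $z\in Z$ be fixed by $O(m)$. The connected group $SO(m)$ acts on the finite fiber over $z$, so it acts trivially. Hence every realization over $z$ lies in $\R^r\times0$.

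If $r=0$, take $Z=\{0\}\cup S^{n-1}$. Over $0$ all the vertices coincide, so the linkage is a single vertex, which is absurd. If $r\ge1$, take $Z=\{0,e_1\}$, with realizations $\varphi$ and $\psi$ over its two points. We use the leapfrog motion of \cite{BC},
$$\Big(\frac{\varphi+\psi}2+\cos t\,\frac{\varphi-\psi}2,\ \sin t\,\frac{\varphi-\psi}2\Big),\qquad 0\le t\le\pi,$$
in $\R^r\times\R^r\subset\R^n$. It preserves all edge lengths, leaves the fixed vertices in place, and joins $\varphi$ to $\psi$. This is impossible, since $Z$ is discrete.
\end{proof}

\section{What Happens in the Plane?}\label{sec:plane}

For one dimension at a time, the semiconfiguration spaces in the plane obey the same theorem as those in $\R^n$ \cite{K}. This is no longer so when the dimensions are considered together. The constant sequence
$$X_n=\{\,\Gram(p,q)\mid\ |p|=|q|\le1\,\},\qquad n\ge2,$$
satisfies the three conditions of Theorem \ref{thm:all}.

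\begin{prop}
No $\ul$ and $W$ have $\cS_n(\ul,W)=X_n$ for all $n\ge2$.
\end{prop}

\begin{proof}
Suppose they do. Consider the realizations in $\R^2=\mathbb C$ with $w_0$ at the origin, and let $p$ and $q$ be the positions of $w_1$ and $w_2$. Choose an irreducible component $\Omega$ of this algebraic set whose image under $(p,q)$ has dimension $3$. Each edge $e$, of length $\ell_e$, gives a complex valued function $f_e$ on $\Omega$, the difference of its ends. Let $V$ be the real span of the $f_e$. It contains the position of every vertex.

A positive semidefinite form $B$ on $V$ with $B(f_e,f_e)=\ell_e^2$ for all $e$ gives a realization in some $\R^n$. So it satisfies $B(p,p)=B(q,q)$. Averaging $\operatorname{Re}f(x)\bar g(x)$ over enough points $x\in\Omega$ gives such a form which is positive definite. Perturbing it, we see that every symmetric form with all $B(f_e,f_e)=0$ has $B(p,p)=B(q,q)$. Therefore $p\otimes p-q\otimes q=\sum b_e\,f_e\otimes f_e$ for some real $b_e$.

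Evaluate the first factor at $x\in\Omega$ and the conjugate of the second at $y\in\Omega$. Put $s=p\bar p=q\bar q$ and $w=q/p$, and use $\bar f_e=\ell_e^2/f_e$. We get
\begin{equation}\label{eq:plane}
s(y)\,\frac{p(x)}{p(y)}\Big(1-\frac{w(x)}{w(y)}\Big)=\sum_eb_e\ell_e^2\,\frac{f_e(x)}{f_e(y)}.
\end{equation}
This identity of rational functions persists on the complexification of $\Omega$.

The functions $s$ and $w$ are algebraically independent. Choose a normal projective model of the complexification on which $(s,w)$ is a morphism onto $\mathbb P^1\times\mathbb P^1$. It contains a prime divisor along which $s$ has a pole and $w$ is not constant. Let $x$ and $y$ approach two general points of this divisor along transverse discs, with the same parameter. For each nonzero rational function $g$ in \eqref{eq:plane}, the ratio $g(x)/g(y)$ has a finite nonzero limit. For $g=w$ the limit is not $1$. So the right side of \eqref{eq:plane} stays bounded and the left side does not.
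\end{proof}

We do not know which sequences $X_2,X_3,\ldots$ occur. Nor have we classified the individual $O(m)$-spaces which are configuration spaces when $2m\ge n$.

\end{document}
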